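\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A Short Proof of the Conditional Exact Law of\\ Large Numbers and its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the shocks to a continuum of agents are independent given the macro state, their cross-sectional distribution should depend on the macro state alone. Qiao, Sun and Zhang proved this conditional exact law of large numbers, and its converse, on a Fubini extension. We derive both theorems directly from the Fubini property, using neither the unconditional law nor a jointly measurable choice of the individual conditional expectations. The argument also establishes the law for an arbitrary conditioning $\sigma$-algebra. An example shows that the converse does require countable generation.
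\end{abstract}

\section{Introduction}

Agents in a large economy face both common and private risks, and one expects only the common risks to survive aggregation. A Fubini extension, introduced in \cite{Sun06}, is a setting in which this cancellation is exact. When there is no common risk, Theorem 2.8 of \cite{Sun06} identifies the essentially pairwise independent processes as those whose sample distribution on each coalition is non-random.\footnote{For Loeb product spaces the result goes back to Theorem 7.6 of \cite{Sun98}.} Qiao, Sun and Zhang \cite{QSZ} allow for common risk, described by a countably generated $\sigma$-algebra $\cC$. Their Theorem 1 says that if a process $f$ is essentially pairwise independent given $\cC$, then its sample distribution equals its average conditional distribution. Their Theorem 2 is the converse. The law has since been applied to mean field games \cite{Nutz} and graphon games \cite{CS}. These papers refer to \cite{QSZ} for the proof, and we know of no other proof of the general statement.

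The method of \cite{QSZ} is to center the process agent by agent. For a real-valued process $g$, one passes to the family $g_i-\E(g_i|\cC)$ and applies the unconditional law, Proposition 2.5 of \cite{Sun06}. The centered family has to be jointly measurable, although each of its members is defined only up to a null set. This difficulty is handled in Lemma 3 of \cite{QSZ}, which uses the countable generation of $\cC$ to show that
\begin{equation}\label{eq-section}
\E(g|\cI\otimes\cC)(i,\cdot)=\E(g_i|\cC)\quad\text{for almost all agents } i.
\end{equation}
The converse is then reached from (\ref{eq-section}) through three more lemmas (Lemmas 1, 4 and 5 there) and the proof of their Proposition 2.

Our purpose is to show that the difficulty need not arise. The average conditional distribution is just the conditional expectation of the sample distribution. So the law asserts only that certain aggregates $S=\int g_i\,d\lambda$ are $\cC$-measurable, that is, that $\ip{S}{S}=0$ for the form
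\[
\ip{Y}{Z}=\E\big[(Y-\E(Y|\cC))\,Z\big].
\]
This form is symmetric, yet only one of its two arguments needs to be centered. We always center the argument that is held fixed, so the process being integrated is always $g$ itself. Theorems \ref{thm-law} and \ref{thm-converse} below, which contain Theorems 1 and 2 of \cite{QSZ}, then follow from one lemma consisting of two applications of the Fubini property. Beyond the basic properties of conditional expectation, their proofs use only the classical Fubini theorem and the uniqueness theorem for finite measures.

Two further gains come with the shorter route. First, Theorem \ref{thm-law} holds for every $\cC$. Example \ref{ex} shows that (\ref{eq-section}) is false in that generality, so this step has been removed and not merely absorbed into another one. Second, Theorem 3 of \cite{QSZ}, which identifies the macro states with the coalitional aggregates, no longer depends on the Monte Carlo characterization in Theorem 1 of \cite{HS08}; see Theorem \ref{thm-macro}. We do not revisit the applications to exchangeability and incentive compatibility in \cite{QSZ}.

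Several ingredients are due to others. Computing the variance of an aggregate as an iterated integral of covariances is the standard proof of the unconditional law, as in \cite{Uhlig}, \cite{Sun98} and \cite{Sun06}. For Pettis integrals, Propositions 2 and 3 of \cite{MU} interchange integration with covariance and with conditional expectation. Lemma \ref{lm} is a close relative of these formulas for integrals of sample functions. The idea of obtaining the converse by testing against one fixed random variable appears in the proof of Proposition 2 of \cite{QSZ}. The use of $\E(g|\cI\otimes\cF)$ as the aggregate part of a process, in the proof of Theorem \ref{thm-macro}, follows \cite{Sun98} and \cite{QSZ}.

Section \ref{sec-results} gives the definitions and statements. The proofs are collected in the Appendix.

\section{The Conditional Law and its Converse}\label{sec-results}

\subsection{Basic Definitions}

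Let $(I,\cI,\lambda)$ and $(\Omega,\cF,P)$ be complete probability spaces, representing the agents and the states.\footnote{In applications $\lambda$ is atomless, but the proofs do not use this.} For a function $g$ on $I\times\Omega$, write $g_i=g(i,\cdot)$ and $g_\omega=g(\cdot,\omega)$. As in \cite{QSZ}, sub-$\sigma$-algebras of $\cF$ are taken to contain the $P$-null sets, which affects no conditional expectation. Accordingly, \emph{countably generated} means generated by countably many events and the null sets. The first definition is from \cite{Sun06}.

\begin{definition}
A probability space $(I\times\Omega,\cI\boxtimes\cF,\lambda\boxtimes P)$ that extends the usual product space is a \emph{Fubini extension} if every integrable function $g$ on it has the following \emph{Fubini property}: almost all the sections $g_i$ and $g_\omega$ are integrable, their integrals are integrable in $i$ and $\omega$ respectively, and
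\[
\int_{I\times\Omega} g\,d\lambda\boxtimes P=\int_I\int_\Omega g_i\,dP\,d\lambda=\int_\Omega\int_I g_\omega\,d\lambda\,dP.
\]
\end{definition}

A \emph{process} is a measurable mapping on a Fubini extension. Throughout, $f$ is a process with values in a Polish space $X$, and $\cC$ is any sub-$\sigma$-algebra of $\cF$. Fix a countable $\pi$-system $\cO$ that contains $X$ and generates the Borel $\sigma$-algebra $\cB$ of $X$. The Fubini property of the functions $\one_B(f)$, $B\in\cO$, shows that almost all $f_i$ and almost all $f_\omega$ are measurable. We ignore the exceptional $i$ and $\omega$.

Let $\mu$ be a regular conditional distribution of $f$ given $\cI\otimes\cC$, which exists because $X$ is Polish. Thus each $\mu_{i\omega}$ is a probability measure on $X$, and $(i,\omega)\mapsto\mu_{i\omega}(B)$ is a version of $\E(\one_B(f)|\cI\otimes\cC)$. For a coalition $A\in\cI$, define two random finite measures on $X$ by
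\[
\nu^A_\omega(B)=\lambda\big(A\cap f_\omega^{-1}(B)\big),\qquad
\bar\mu^A_\omega(B)=\int_A\mu_{i\omega}(B)\,d\lambda(i).
\]
In particular, $\nu^I_\omega$ is the sample distribution $\lambda f_\omega^{-1}$. We use the terminology of \cite{QSZ}.

\begin{definition}
(1) The process $f$ is \emph{essentially pairwise conditionally independent} given $\cC$ if, for $\lambda$-almost all $i$, the following holds for $\lambda$-almost all $j$:
\begin{equation}\label{eq-ci}
P(f_i\in B',\,f_j\in B\,|\,\cC)=P(f_i\in B'\,|\,\cC)\,P(f_j\in B\,|\,\cC)\quad\text{for all }B',B\in\cB.
\end{equation}

(2) It has \emph{no coalitional individual uncertainty in aggregation} given $\cC$ if, for each $A\in\cI$, we have $\nu^A_\omega=\bar\mu^A_\omega$ for $P$-almost all $\omega$.
\end{definition}

\subsection{A Preliminary Result}\label{sub-prelim}

For square integrable random variables $Y$ and $Z$ on $\Omega$, put
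\begin{equation}\label{eq-form}
\ip{Y}{Z}=\E\big[(Y-\E(Y|\cC))\,Z\big]=\E[YZ]-\E\big[\E(Y|\cC)\,\E(Z|\cC)\big].
\end{equation}
This is their expected conditional covariance. The last expression shows that the form is symmetric, that it vanishes when either argument is $\cC$-measurable, and that
\[
\ip{Y}{Y}=\E\big[(Y-\E(Y|\cC))^2\big].
\]

\begin{lemma}\label{lm}
Let $g$ be a real-valued integrable process, $A\in\cI$, and $S(\omega)=\int_A g_\omega\,d\lambda$.
\begin{enumerate}
\item[(1)] $\E(S|\cC)=\int_A\E(g|\cI\otimes\cC)\,d\lambda$ almost surely.
\item[(2)] If $g$ and $Y$ are square integrable, then $\ip{Y}{S}=\int_A\ip{Y}{g_i}\,d\lambda(i)$.
\end{enumerate}
\end{lemma}

For $g=\one_B(f)$, part (1) reads
\begin{equation}\label{eq-tower}
\E\big(\nu^A(B)\,|\,\cC\big)=\bar\mu^A(B).
\end{equation}

\subsection{The Conditional Exact Law of Large Numbers}\label{sub-law}

Theorem 1 of \cite{QSZ} is the last assertion of the next theorem for a countably generated $\cC$.

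\begin{theorem}\label{thm-law}
Let $f$ be a process with values in a Polish space, and $\cC$ any sub-$\sigma$-algebra of $\cF$. Suppose that $f$ is essentially pairwise conditionally independent given $\cC$. Then $f$ has no coalitional individual uncertainty in aggregation given $\cC$. In particular,
\[
\lambda f_\omega^{-1}=\int_I\mu_{i\omega}\,d\lambda\quad\text{for $P$-almost all }\omega\in\Omega.
\]
\end{theorem}

The version for sample means, Corollary 2 of \cite{QSZ}, also extends to every $\cC$.

\begin{corollary}\label{cor}
If the process in Theorem \ref{thm-law} is real-valued and integrable, then $\int_I f_\omega\,d\lambda=\int_I\E(f|\cI\otimes\cC)\,d\lambda$ for $P$-almost all $\omega\in\Omega$.
\end{corollary}

\subsection{The Converse Law}\label{sub-converse}

The following is Theorem 2 of \cite{QSZ}.

\begin{theorem}\label{thm-converse}
Let $f$ be a process with values in a Polish space, and let $\cC$ be countably generated. Suppose that $f$ has no coalitional individual uncertainty in aggregation given $\cC$. Then $f$ is essentially pairwise conditionally independent given $\cC$.
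\end{theorem}

The next example, which is not used in any proof, shows where countable generation matters.

\begin{example}\label{ex}
By Proposition 5.6 of \cite{Sun06}, some Fubini extension carries an essentially pairwise independent process $g$ with each $g_i$ uniform on $\{-1,1\}$. Theorem \ref{thm-law} for the trivial $\sigma$-algebra gives $\int_A g_\omega\,d\lambda=0$ almost surely, for each $A\in\cI$.

(1) Take $\cC=\cF$. Any two random variables are conditionally independent given $\cF$, so Theorem \ref{thm-law} applies to $g$. Since $g$ has integral zero over every measurable rectangle, $\E(g|\cI\otimes\cC)=0$. But $\E(g_i|\cC)=g_i$, so (\ref{eq-section}) fails.

(2) Enlarge the sample space to $\Omega\times\{-1,1\}$ by an independent fair sign $\varepsilon$. The Fubini property persists, because it holds on each of the two slices. Let $f(i,\omega,\varepsilon)=\varepsilon g(i,\omega)$, and let $\cC$ be generated by the coordinate $\omega$. By the symmetry $\varepsilon\mapsto-\varepsilon$, the conditional distribution $\mu$ is uniform on $\{-1,1\}$. Hence $\nu^A$ and $\bar\mu^A$ both give mass $\lambda(A)/2$ to each sign, almost surely. However, $\E(f_i|\cC)=0$ while $\E(f_if_j|\cC)=g_ig_j\neq0$, so no pair $f_i,f_j$ is conditionally independent. Thus Theorem \ref{thm-converse} fails for general $\cC$.
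\end{example}

\subsection{Coalitional Aggregates as Macro States}\label{sub-macro}

Let $\cC^f$ be the $\sigma$-algebra generated by the null sets and the random variables $\nu^A(B)$, for $A\in\cI$ and $B\in\cB$. By Theorem \ref{thm-law}, it is contained in every $\sigma$-algebra given which $f$ is essentially pairwise conditionally independent. The following result, Theorem 3 of \cite{QSZ}, shows that $\cC^f$ is itself such a $\sigma$-algebra.

\begin{theorem}\label{thm-macro}
For any process $f$ with values in a Polish space,
\begin{enumerate}
\item[(1)] $\cC^f$ is countably generated;
\item[(2)] $f$ has no coalitional individual uncertainty in aggregation given $\cC^f$;
\item[(3)] $f$ is essentially pairwise conditionally independent given $\cC^f$.
\end{enumerate}
\end{theorem}

\section{Appendix}

By the \emph{uniqueness theorem} we mean the usual consequence of the $\pi$-$\lambda$ theorem \cite[Section 3]{Bill}: two finite measures that agree on a $\pi$-system containing the whole space agree on the $\sigma$-algebra it generates.

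\subsection{Proofs of the results in Subsections \ref{sub-prelim} and \ref{sub-law}}

\begin{proof}[\bf Proof of Lemma \ref{lm}]
(1) By the classical Fubini theorem, the right side is $\cC$-measurable, and its integral over any $C\in\cC$ is
\[
\int_{A\times C}\E(g|\cI\otimes\cC)\,d\lambda\boxtimes P=\int_{A\times C}g\,d\lambda\boxtimes P=\int_C S\,dP.
\]

(2) The variable $S$ is square integrable since $S(\omega)^2\le\int_I g_\omega^2\,d\lambda$. The two sides of the formula are the two iterated integrals of the integrable function
\[
(i,\omega)\longmapsto\one_A(i)\,\big(Y-\E(Y|\cC)\big)(\omega)\,g(i,\omega).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-law}]
Fix $A\in\cI$ and $B\in\cO$, and put $g=\one_B(f)$ and $S=\nu^A(B)$. Taking expectations in (\ref{eq-ci}) with $B'=B$ shows that, for almost all $i$, we have $\ip{g_i}{g_j}=0$ for almost all $j$. Apply Lemma \ref{lm}(2) first with $Y=S$ and then with $Y=g_i$:
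\[
\ip{S}{S}=\int_A\ip{S}{g_i}\,d\lambda(i)=\int_A\ip{g_i}{S}\,d\lambda(i)
=\int_A\left(\int_A\ip{g_i}{g_j}\,d\lambda(j)\right)d\lambda(i)=0.
\]
Hence $S=\E(S|\cC)$, which by (\ref{eq-tower}) says that $\nu^A(B)=\bar\mu^A(B)$ almost surely. As $\cO$ is countable, for almost all $\omega$ the measures $\nu^A_\omega$ and $\bar\mu^A_\omega$ agree on all of $\cO$. They are then equal by the uniqueness theorem.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
By Theorem \ref{thm-law}, $\int_I f_\omega\,d\lambda$ is almost surely the mean of $\bar\mu^I_\omega$, and so it is $\cC$-measurable. Now use Lemma \ref{lm}(1).
\end{proof}

\subsection{Proofs of the results in Subsections \ref{sub-converse} and \ref{sub-macro}}

\begin{proof}[\bf Proof of Theorem \ref{thm-converse}]
Let $G\in\cF$ and $B\in\cB$. By hypothesis each $\nu^A(B)$ is $\cC$-measurable, so Lemma \ref{lm}(2) gives
\[
\int_A\ip{\one_G}{\one_B(f_j)}\,d\lambda(j)=\ip{\one_G}{\nu^A(B)}=0\quad\text{for all }A\in\cI.
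\]
The integrand therefore vanishes for almost all $j$. By (\ref{eq-form}), this means that
\begin{equation}\label{eq-test}
P\big(G\cap\{f_j\in B\}\big)=\E\big[P(G\,|\,\cC)\,P(f_j\in B\,|\,\cC)\big].
\end{equation}

Fix $i$, and choose a countable $\pi$-system $\cG$ that contains $\Omega$ and generates $\sigma(\cC,f_i)$ up to null sets. For almost all $j$, equation (\ref{eq-test}) holds simultaneously for all $G\in\cG$ and $B\in\cO$. Both of its sides are finite measures in $G$ and in $B$ separately, and vanish when $G$ is null. So for these $j$ the uniqueness theorem extends (\ref{eq-test}) to all $G\in\sigma(\cC,f_i)$ and $B\in\cB$. Taking $G=C\cap\{f_i\in B'\}$, we get
\[
P\big(C\cap\{f_i\in B',\,f_j\in B\}\big)=\int_C P(f_i\in B'\,|\,\cC)\,P(f_j\in B\,|\,\cC)\,dP
\]
for all $C\in\cC$ and $B',B\in\cB$, which is (\ref{eq-ci}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-macro}]
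For $B\in\cO$, let $h^B$ be a product measurable version of $\E(\one_B(f)|\cI\otimes\cF)$. Every set in $\cI\otimes\cF$ lies in a $\sigma$-algebra generated by countably many rectangles. Hence there is a countably generated $\cD\subseteq\cF$ for which all the $h^B$ are $\cI\otimes\cD$-measurable. Lemma \ref{lm}(1), with $\cF$ in place of $\cC$, gives $\nu^A(B)=\int_A h^B\,d\lambda$ almost surely. So the family $\{\nu^A(B):A\in\cI,\,B\in\cO\}$ lies in the separable space $L^1(\Omega,\cD,P)$, and has a countable dense subfamily. Together with the null sets, the family generates $\cC^f$ by the $\pi$-$\lambda$ theorem, and therefore so does the dense subfamily. This proves (1).

With $\cC=\cC^f$, equation (\ref{eq-tower}) becomes $\nu^A(B)=\bar\mu^A(B)$ almost surely. Letting $B$ range over $\cO$ and using the uniqueness theorem gives (2). Part (3) now follows from Theorem \ref{thm-converse}.
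\end{proof}

\end{document}
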